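\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\begin{flushleft}
{\bf\Large Connectivity augmentation in bidirected and skew-symmetric graphs}

\medskip
Claude. Autonomous unpublished manuscript
\end{flushleft}

\noindent{\bf Abstract.}
The problem of making a bidirected graph strongly connected by adding
the fewest edges is the bidirected counterpart of the augmentation
problem of Eswaran and Tarjan~\cite{ET}. Matsuoka and Sato~\cite{MS}
gave a linear time algorithm that uses at most one edge more than the
optimum, and the complexity of finding the optimum itself remained open.
We show that it is NP-hard, so their additive error is best possible
unless P${}={}$NP.

We then consider the slightly stronger requirement that the associated
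skew-symmetric digraph become strongly connected. Here we obtain an exact
formula for the optimum, with two families of exceptional graphs, and a
linear time algorithm. For $k$-arc-connectivity with any $k\ge2$, we prove
a splitting-off lemma and derive a min--max relation and an algorithm that
are accurate to within one edge. Finally, we show that the analogous
problem for alternating cycles in nonbipartite graphs is hard to
approximate within a logarithmic factor.

\section{Introduction}

A {\em bidirected graph} is an undirected graph in which each end of each
edge carries a sign, plus or minus. A walk in it must leave every
intermediate vertex by an end whose sign is opposite to that of the end by
which it arrived; a closed walk obeys this rule at its initial vertex too.
These graphs were introduced by Edmonds and Johnson~\cite{EJ}. They are
equivalent to the {\em skew-symmetric graphs}, or antisymmetrical
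digraphs, of Tutte~\cite{Tut}. We study how many edges must be added to
such a graph to achieve a prescribed connectivity.

For ordinary graphs the answers are classical. Eswaran and
Tarjan~\cite{ET} showed how to make a digraph strongly connected with the
fewest new arcs in linear time. The corresponding problems for
$k$-edge-connectivity of undirected graphs and $k$-arc-connectivity of
digraphs were solved by Watanabe and Nakamura~\cite{WN} and by
Frank~\cite{Fr}, respectively.

Ando, Fujishige and Nemoto~\cite{AFN} extended the strong component
decomposition to bidirected graphs. Two distinct vertices belong to the
same component when some closed walk passes through both, and the graph is
{\em strongly connected} when there is only one component. This leads to
the {\em bidirected augmentation problem}:
\begin{itemize}
\item[{\em BAP}:] {\sl Given a bidirected graph, find a minimum set of new
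edges whose addition makes it strongly connected.}
\end{itemize}

The problem was posed by Matsuoka and Sato~\cite{MS}. They solved the
variant in which one counts the added signs rather than the added edges.
For BAP they gave a linear time algorithm whose output exceeds a natural
lower bound by at most one. This left open whether the last unit can be
removed in polynomial time.

We answer this question in the negative, assuming P${}\ne{}$NP. It turns
out that deciding whether the lower bound is attained can express any
satisfiability problem, even when the graph is connected and has no closed
walks.

The difficulty has a specific origin. The skew-symmetric graph of a
strongly connected bidirected graph either is strongly connected itself or
has exactly two strong components, which are mirror images of each other.
If one insists on the first outcome, the problem becomes tractable. We show
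that the optimum then equals the lower bound unless a certain auxiliary
graph belongs to one of two explicit families, and that an optimal solution
can be found in linear time.

This second problem extends naturally to $k$-arc-connectivity. For
$k\ge2$ we follow the splitting-off scheme used by Frank~\cite{Fr}, with
the new feature that arcs have to be split off in symmetric pairs. We prove
that the optimum is $\lceil\gamma_k/2\rceil$ or
$\lceil\gamma_k/2\rceil+1$, where $\gamma_k$ is the largest total
deficiency of a family of disjoint sets. Both values occur. For $k\ge2$ we
do not know how to distinguish between them in polynomial time.

Section~\ref{sec:pre} fixes the terminology and gives the lower bounds.
The hardness of BAP is proved in Section~\ref{sec:hard}.
Section~\ref{sec:strong} contains the exact formula and the linear time
algorithm, and Section~\ref{sec:k} treats higher connectivity.
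Section~\ref{sec:mat} deals with the version in which closed walks are
replaced by alternating cycles of a perfect matching.

\section{Preliminaries}\label{sec:pre}

A {\em skew-symmetric graph} is a digraph $G=(V,E)$, possibly with
parallel arcs, whose nodes are partitioned into pairs $\{v,v'\}$ of
{\em mates}, with $v''=v$, and whose arcs are partitioned into pairs of
mates of the form $(u,v),(v',u')$. It is convenient to name such a pair of
arcs by their heads. Thus, for $a,b\in V$, the {\em link} $ab$ consists of
the arcs
$$
(b',a)\quad\mbox{and}\quad(a',b).
$$
The case $a=b$ is allowed and gives two parallel arcs. The mates of the
arcs of a $u$ to $v$ path form a $v'$ to $u'$ path. The {\em underlying
graph} of $G$ has a vertex for each pair of mate nodes and an undirected
edge for each link.

For $X\subseteq V$, let $X'$ be the set of mates of the nodes in $X$, let
$X^*:=V-X'$, and let $\rho(X)$ be the number of arcs entering $X$. An arc
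enters $X$ if and only if its mate enters $X^*$. Together with the usual
submodular inequality, this gives
\begin{equation}\label{eq:rho}
\rho(X^*)=\rho(X),\qquad
\rho(X)+\rho(Y)\ge\rho(X\cap Y)+\rho(X\cup Y).
\end{equation}
We call $X$ {\em proper} if $\emptyset\ne X\ne V$, {\em symmetric} if
$X=X'$, and {\em one-sided} if $X\ne\emptyset$ and $X\cap X'=\emptyset$.

The graph $G$ is {\em $k$-arc-connected} if $\rho(X)\ge k$ for all proper
$X$. When $k=1$, we say that $G$ is {\em strong}. If $C$ is a strong
component, then so is $C'$. We say that $G$ is {\em semistrong} if
$C\cup C'=V$ for some strong component $C$. Let $\alpha_k(G)$ be the
minimum number of new links that make $G$ $k$-arc-connected, and let
$\beta(G)$ be the minimum number that make it semistrong.

A {\em source component} is a strong component entered by no arc. Let
$\gamma$ be the number of source components, let $c$ be the number of
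connected components of the underlying graph, and put
$$
t(G):=\max\{\lceil\gamma/2\rceil,\;c-1\}.
$$

\begin{lemma}\label{lm:low}
If $G$ is not strong, then $\alpha_1(G)\ge t(G)$. If $G$ is not
semistrong, then $\alpha_1(G)\ge\beta(G)\ge t(G)$. In both cases, any
feasible set of new links has an arc entering each source component.
\end{lemma}

\begin{proof}
The underlying graph must become connected, which takes $c-1$ links.
Suppose that no new arc enters a source component $S$. Then $S$ is a strong
component of the augmented graph. If that graph is strong, then $S=V$, and
if it is semistrong, then $S\cup S'=V$. So $G$ already had the required
property. It remains to note that a link has two arcs.
\end{proof}

\subsection{Relationship to Bidirected Graphs}

We use the standard correspondence between the two kinds of graphs; see,
e.g., \cite{GK}. Replace each vertex $v$ of a bidirected graph $B$ by mate
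nodes $v^+,v^-$. Replace each edge having sign $\varepsilon$ at $u$ and
sign $\delta$ at $v$ by the link $u^\varepsilon v^\delta$. Every
skew-symmetric graph $G$ arises in this way. A walk of $B$ that arrives at
$v$ by an end of sign $\delta$ corresponds to a directed walk of $G$ that
arrives at $v^\delta$, and closed walks correspond to closed directed
walks. Hence $B$ is strongly connected if and only if $G$ is semistrong,
and the optimum in BAP is $\beta(G)$.

\medskip\noindent{\bf Remark.}
One may also admit loops carrying a single sign. Such a loop gives one arc
$(a',a)$ and has the same effect on reachability as the link $aa$. So this
convention changes neither $\beta$ nor $\alpha_1$.

\section{Hardness of the Bidirected Augmentation Problem}\label{sec:hard}

Consider a Boolean formula $\varphi$ in conjunctive normal form, with
$p\ge1$ variables and nonempty clauses $C_1,\ldots,C_q$. We may assume that
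every variable occurs in some clause. The negation of a literal $\ell$ is
denoted by $\bar\ell$.

The graph $G_\varphi$ has nodes $a$ and $d$, a node $\ell$ for each of the
$2p$ literals, a node $c_j$ for each clause, and the mates of all these
nodes. (Thus $\ell,\bar\ell,\ell',\bar\ell'$ are four different nodes.) Its
pairs of mate arcs are:
\begin{itemize}
\item[(i)] $(a,d')$ and $(d,a')$;
\item[(ii)] $(\bar\ell,\ell')$ and $(\ell,\bar\ell')$, for each pair
$\{\ell,\bar\ell\}$ of opposite literals;
\item[(iii)] $(a,c_j)$ and $(c'_j,a')$, for each $j$;
\item[(iv)] $(c_j,\ell')$ and $(\ell,c'_j)$, for each $j$ and each
$\ell\in C_j$.
\end{itemize}
Let $R$ consist of $a$, $d$ and the literals. No arc enters a node of $R$,
no arc leaves a node of $R'$, and no arc joins two of the remaining nodes.
So $G_\varphi$ is acyclic. Its source components are the $2p+2$ nodes of
$R$, and its underlying graph is connected. Therefore,
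$t(G_\varphi)=p+1$.

\begin{lemma}\label{lm:sat}
$\beta(G_\varphi)\le p+1$ if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\ell_1,\ldots,\ell_p$ be the true literals of a satisfying
assignment. Add the $p+1$ links
$d\bar\ell_1,\ \ell_1\bar\ell_2,\ \ldots,\ \ell_{p-1}\bar\ell_p,\ \ell_pa$.
This creates the directed cycle
$$
a,\ d',\ \bar\ell_1,\ \ell'_1,\ \bar\ell_2,\ \ell'_2,\ \ldots,\
\bar\ell_p,\ \ell'_p,\ a.
$$
Each clause $C_j$ contains some $\ell_i$, and the path $a,c_j,\ell'_i$
puts $c_j$ into the strong component of this cycle. That component now
meets every pair of mate nodes, so the graph is semistrong.

Conversely, suppose that at most $p+1$ links make $G_\varphi$ semistrong.
By Lemma~\ref{lm:low}, each of the $2p+2$ nodes of $R$ is entered by a new
arc, and this accounts for all new arcs. Hence the new links form a perfect
matching on $R$. Write $\mu(v)$ for the partner of $v$ in it. Then
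$(\mu(v)',v)$ is the only arc entering $v\in R$.

The pairs of opposite literals form another matching on $R$, which misses
only $a$ and $d$. So the union of the two matchings contains a simple path
$$
a=v_0,\ w_0,\ v_1,\ w_1,\ \ldots,\ v_r,\ w_r=d,
$$
where $w_h=\mu(v_h)$ for $h\le r$ and $v_{h+1}=\bar w_h$ for $h<r$. Put
$$
X:=\{v_0,\ldots,v_r\}\cup\{w'_0,\ldots,w'_r\}\cup
\{c_j:\ C_j\mbox{ contains one of }w_0,\ldots,w_{r-1}\}.
$$
We claim that no arc of the augmented graph enters $X$. Indeed, $v_h$ is
entered only from $w'_h$. For $h<r$, the node $w'_h$ is entered only from
$v_{h+1}$ and from those $c_j$ with $w_h\in C_j$. Finally, $w'_r=d'$ and
the nodes $c_j$ are entered only from $a$.

It follows that the strong component of $a$ is contained in $X$. In a
semistrong graph every strong component meets every pair of mate nodes.
Since no $c'_j$ lies in $X$, every $c_j$ does. Thus each clause contains
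one of the literals $w_0,\ldots,w_{r-1}$. No two of these are opposite,
because the path above is simple. So $\varphi$ is satisfiable.
\end{proof}

The construction takes linear time, and a proposed solution of BAP is
checked by computing strong components. We obtain the following.

\begin{theorem}\label{tm:hard}
BAP is NP-hard. More precisely, it is NP-complete to decide whether
$\beta(G)=t(G)$, even for acyclic skew-symmetric graphs $G$ with connected
underlying graph.
\end{theorem}

\section{Making a Skew-Symmetric Graph Strong}\label{sec:strong}

Throughout this section $G$ is not strong, and $t:=t(G)$. Choose one node
in each source component, and let $R$ be the set of these $\gamma$ nodes.
Every node of $G$ lies on a path from $R$ to $R'$.

The {\em source graph} $H$ is the undirected graph on $R$ in which $uv$ is
an edge when $G$ has a path, possibly of length zero, from $u$ to $v'$.
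This condition is symmetric in $u$ and $v$. For $u=v$ it gives a loop.

For each $v\in V$, fix a node $f(v)\in R$ from which $v$ is reachable;
then $f(v)=v$ for $v\in R$. The graph $H$ contains the edges
\begin{equation}\label{eq:edges}
f(v)f(v')\quad(v\in V),\qquad\quad f(u)f(v')\quad((u,v)\in E).
\end{equation}
These edges cover $R$, and for every arc $(u,v)$ they connect all of
$f(u),f(u'),f(v),f(v')$. On the other hand, the ends of an edge of $H$
belong to the same component of the underlying graph. Hence every spanning
subgraph of $H$ containing the edges~(\ref{eq:edges}) has exactly $c$
components.

\subsection{Good Pairings}

A source component may have to receive several new arcs, so we allow
repetitions. A {\em scheme} is an undirected graph $K$, with loops allowed
but without parallel edges, whose vertices, called {\em tokens}, are placed
at nodes of $R$ in such a way that:
\begin{itemize}
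\item[(S1)] each node of $R$ carries a token, and each token is incident
with an edge;
\item[(S2)] if tokens placed at $u$ and $v$ are adjacent in $K$, then $uv$
is an edge of $H$.
\end{itemize}
In particular, $H$ is a scheme. To {\em copy} a token is to add a new token
at the same node, adjacent to all neighbors of the old one, and with a loop
if the old one has a loop. This produces a scheme with the same number of
components.

Let $\mu$ be a partition of a nonempty set $W$ of tokens into pairs, which
need not be edges. Form a digraph $D(\mu)$ with two formal nodes $v,v'$ for
each $v\in W$. It has arcs $u\to v'$ and $v\to u'$ for each edge $uv$ of
$K$ inside $W$, and arcs $u'\to v$ and $v'\to u$ for each pair $\{u,v\}$ of
$\mu$. The pairing $\mu$ is {\em good} if $D(\mu)$ is strongly connected,
and {\em complete} if $W$ is the set of all tokens.

\begin{lemma}\label{lm:red}
{\rm (a)} If a scheme with $2h$ tokens has a complete good pairing, then
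$\alpha_1(G)\le h$.

{\rm (b)} If $\gamma$ is even and $\alpha_1(G)\le\gamma/2$, then $H$ has a
complete good pairing.
\end{lemma}

\begin{proof}
(a) Add one link for each pair. Every arc of $D(\mu)$ is then realized by a
path, so $R\cup R'$ lies in one strong component. Every other node is on a
path from $R$ to $R'$.

(b) By Lemma~\ref{lm:low}, each source component contains the head of
exactly one new arc. So the new links define a complete pairing $\mu$ of
$R$. Given $u,v\in R$, take a $u$ to $v'$ path in the augmented graph and
cut it at the new arcs. Each remaining piece leads from a source component
to the mate of a source component, and so gives an edge of $H$. Hence
$D(\mu)$ has a $u$ to $v'$ path. Also, in $D(\mu)$ every primed node has an
arc to an unprimed one, and every unprimed node has an arc from a primed
one. Thus $D(\mu)$ is strongly connected.
\end{proof}

We grow a good pairing from a small initial one. A {\em turn} with
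{\em center} $z$ is either a token $z$ with a loop, or a path $u,z,v$ on
three distinct tokens (not necessarily induced). In the second case, pairing
$u$ with $v$ creates the paths $z\to u'\to v\to z'$ and
$z\to v'\to u\to z'$. So in both cases all formal nodes of the turn lie on
paths from $z$ to $z'$.

A {\em seed} is either a union of two disjoint turns or a cycle of length
four. The tokens of a seed have a good pairing. For two disjoint turns,
pair their ends as above and pair the two centers. For a 4-cycle, pair the
opposite tokens; the same argument applies, as the cycle consists of two
turns with common ends.

A good pairing of $W$ can be extended by any of the following operations,
in which $u,v$ are distinct tokens outside $W$. The first two are analogs
of the steps in the construction of Eswaran and Tarjan~\cite{ET}.
\begin{itemize}
\item[(E1)] If $uv$ is an edge, replace some pair $\{x,y\}$ by $\{x,u\}$
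and $\{v,y\}$. The arcs $x'\to y$ and $y'\to x$ are then replaced by the
paths $x'\to u\to v'\to y$ and $y'\to v\to u'\to x$.
\item[(E2)] If $u$ and $v$ have neighbors $x$ and $y$ in $W$, add the pair
$\{u,v\}$. The new nodes lie on the paths $x\to u'\to v\to y'$ and
$y\to v'\to u\to x'$.
\item[(E3)] If $u$ has a neighbor $x$ in $W$ and $v$ has a loop, add the
pair $\{u,v\}$. The new nodes lie on the path
$x\to u'\to v\to v'\to u\to x'$.
\end{itemize}

\begin{lemma}\label{lm:grow}
Let a scheme have $2h$ tokens, at most $h+1$ components, and a seed. Then
it has a complete good pairing. Given a seed, such a pairing can be found
in linear time.
\end{lemma}

\begin{proof}
Call a token {\em single} if it forms a component by itself; by (S1), it
has a loop. Let there be $b$ components and $q$ single tokens. If $q\ge2$,
start with a seed $W$ formed by two single tokens. Otherwise start with any
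seed $W$. In each component that has at least two tokens and does not meet
$W$, apply (E1) to one edge.

Using graph search, list the remaining nonsingle tokens so that each has a
neighbor in $W$ or earlier in the list. Let $r$ be the length of the list,
and let $q_0$ be the number of single tokens outside $W$. Then $r+q_0$ is
even. We assert that $r\ge q_0$. For $q\le1$ this follows by parity, and for
$q\ge2$ we have
$$
r=2h-q-2(b-q)=2(h-b)+q\ge q-2=q_0.
$$
Pair the first $q_0$ tokens of the list with the single tokens by (E3).
Take the others two at a time, in order. If the two are adjacent, use (E1).
If they are not, both have neighbors in the current $W$, and (E2) applies.
\end{proof}

\subsection{Schemes Without a Seed}

The {\em net} is the graph consisting of a triangle $x_1x_2x_3$ and three
pendant edges $x_1y_1,x_2y_2,x_3y_3$. We call a scheme {\em exceptional} if
it has an even number of tokens and one of the following holds:
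\begin{itemize}
\item[(X1)] some token $a$ belongs to every turn; that is, deleting $a$
leaves no loops and no token of degree greater than one;
\item[(X2)] the scheme is the disjoint union of a net and zero or more
isolated edges.
\end{itemize}

\begin{lemma}\label{lm:class}
A scheme with an even number of tokens and no seed is exceptional.
\end{lemma}

\begin{proof}
Any two turns intersect. Suppose that (X1) fails. Then turns exist, and
there are no loops, since a token with a loop would belong to every turn.
So exactly one component $L$ has three or more tokens, and the others are
isolated edges. In particular, $L$ has an even number of tokens.

Pairwise intersecting paths in a tree have a common vertex. Hence $L$
contains a cycle. A cycle of length four is a seed. A cycle of length at
least six contains two disjoint turns. So does a cycle of length five
together with an adjacent outside token, which exists by parity. Thus all
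cycles of $L$ are triangles.

Take a triangle $x_1x_2x_3$. As there is no longer cycle, deleting its
edges splits $L$ into three components $L_i\ni x_i$, where we assume
$|L_1|\ge|L_2|\ge|L_3|$. Suppose $|L_2|=|L_3|=1$. Then a turn avoiding
$x_1$ lies in $L_1-x_1$ and is disjoint from the turn $x_1,x_2,x_3$. So no
such turn exists, and (X1) holds, a contradiction. Hence $|L_2|\ge2$. Now
$L_2\cup L_3$ contains a turn with center $x_2$, so $L_1$ contains none,
and $|L_1|=|L_2|=2$. By parity, $|L_3|=2$, and $L$ is a net.
\end{proof}

\begin{lemma}\label{lm:exc}
An exceptional scheme has no complete good pairing.
\end{lemma}

\begin{proof}
Let $\mu$ be a complete pairing of an exceptional scheme $K$. In case (X1),
the edges of $K-a$ form a matching that misses $a$. In its union with
$\mu$, take the maximal path $a=v_0,w_0,\ldots,v_r,w_r$. Here
$\{v_h,w_h\}\in\mu$, each $w_hv_{h+1}$ is an edge of $K-a$, and $w_r$ is
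isolated in $K-a$. No arc of $D(\mu)$ enters the set
$\{v_0,\ldots,v_r,w'_0,\ldots,w'_r\}$, and this set misses $a'$. So $\mu$
is not good.

In case (X2), suppose that $\mu$ is good. Then the ends of an isolated edge
are not paired with each other. Deleting this edge by the reverse of (E1)
only shortens two paths of $D(\mu)$ and keeps the pairing good. So we may
assume that $K$ is the net. Up to renumbering, there are three
possibilities, and in each we exhibit a proper set entered by no arc.
\begin{itemize}
\item[(i)] Every $x_i$ is paired with a pendant token. Take
$\{x_1,x_2,x_3,y'_1,y'_2,y'_3\}$.
\item[(ii)] The pairs are $\{x_1,y_1\},\{x_2,x_3\},\{y_2,y_3\}$. Take
$\{x_1,y'_1\}$.
\item[(iii)] The pairs are $\{x_1,y_2\},\{x_2,x_3\},\{y_1,y_3\}$. Take
$\{x_1,x_2,y_3,y'_1,y'_2,x'_3\}$.
\end{itemize}
Each case contradicts the assumption that $\mu$ is good.
\end{proof}

\subsection{The Formula and the Algorithm}

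\begin{theorem}\label{tm:strong}
Let $G$ be a skew-symmetric graph that is not strong. Then
$\alpha_1(G)=t(G)+1$ if its source graph is exceptional, and
$\alpha_1(G)=t(G)$ otherwise. An optimal set of links can be found in
$O(|V|+|E|)$ time.
\end{theorem}

\begin{proof}
We have $\alpha_1(G)\ge t$ and $c\le t+1$. By Lemmas~\ref{lm:red}(a)
and~\ref{lm:grow}, it follows that $\alpha_1(G)\le h$ whenever $h\ge t$ and
copying tokens turns $H$ into a scheme with $2h$ tokens and a seed.
Consider three cases.

{\em Case 1: $H$ is exceptional.} Then $H$ has at most one loop, and so at
most one single token. Hence $c\le(\gamma+1)/2$ and $t=\gamma/2$. By
Lemmas~\ref{lm:red}(b) and~\ref{lm:exc}, $\alpha_1(G)\ge t+1$. Two copies
suffice to create a seed: either copy a token with a loop twice, or copy in
succession both ends of a nonloop edge, which gives a 4-cycle. So
$\alpha_1(G)=t+1$.

{\em Case 2: $H$ is not exceptional and $2t=\gamma$.} Then $H$ itself has a
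seed, by Lemma~\ref{lm:class}.

{\em Case 3: $2t>\gamma$.} If some token has a loop, copy it $2t-\gamma$
times; two loops form a seed. Otherwise $c\le\gamma/2$, so $\gamma$ is odd
and $2t=\gamma+1$. Then some component has at least three tokens and
contains a turn. Copying its center creates a 4-cycle.

This proves the formula. To obtain linear time, we replace $H$, which may
be dense, by a subgraph $H_0$. Scan the strong components of $G$ in reverse
topological order. For each, record six nodes of $R'$ reachable from it, or
all of them if there are fewer. This costs constant time per node and arc.
Let $H_0$ consist of the edges~(\ref{eq:edges}) and the edges $uv$ such that
$v'$ is recorded for the component of $u\in R$. Then $H_0$ is a scheme of
linear size with $c$ components, and the copying constructions above work
for it as well.

Call a token {\em big} if it has at least six neighbors in $H_0$, possibly
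including itself. Every edge of $H$ missing from $H_0$ has only big ends.
Observe that a big token outside a given turn is the center of a turn of
$H_0$ disjoint from it.

We claim that if $H$ has a seed, then so does $H_0$. If there are two big
tokens, choose a turn centered at the first and avoiding the second, and
apply the observation. Otherwise the only edge that can be missing is a
loop at the unique big token, and in a seed this loop can be replaced by the
observation.

It remains to search $H_0$ for a seed. Finding a turn that avoids a given
set of tokens takes linear time. If there is a big token $z$, then a seed
exists if and only if $H_0-z$ has a turn. If there is none, take any turn
$Q$ and look for a turn disjoint from it. (If there is no turn, there is no
seed.) If this fails, every turn meets $Q$, so every seed lies within
distance two of $Q$. This part of $H_0$ has bounded size and can be examined
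exhaustively.
\end{proof}

Together with Lemma~\ref{lm:low}, the theorem locates all the hard
instances of BAP.

\begin{corollary}
If $G$ is not semistrong and its source graph is not exceptional, then
$\beta(G)=t(G)$, and BAP for $G$ is solvable in linear time.
\end{corollary}

The graphs $G_\varphi$ of Section~\ref{sec:hard} have source graphs of type
(X1).

\section{Higher Connectivity}\label{sec:k}

Now let $k\ge2$. Define
$$
\gamma_k(G):=\max\sum\nolimits_i\,(k-\rho(X_i)),
$$
where the maximum is over all families, possibly empty, of pairwise
disjoint proper sets $X_i$. Each new arc enters at most one member of such
a family, so $\alpha_k(G)\ge\lceil\gamma_k(G)/2\rceil$. We prove the
following.

\begin{theorem}\label{tm:k}
For every skew-symmetric graph $G$ and every $k\ge2$,
$$
\lceil\gamma_k(G)/2\rceil\le\alpha_k(G)\le\lceil\gamma_k(G)/2\rceil+1.
$$
A set of links meeting the upper bound can be found in time polynomial in
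$|V|$, $|E|$ and $k$.
\end{theorem}

As before, tokens mark the heads of future arcs, but now they may be placed
at any nodes. We denote a token and its node by the same letter. Let $m(X)$
be the number of tokens in $X$, and define the {\em slack}
$$
s(X):=\rho(X)+m(X)-k.
$$
This function is submodular. The placement is {\em valid} if $s(X)\ge0$ for
all proper $X$. A proper set with zero slack is {\em tight}.

\begin{lemma}\label{lm:part}
For every $X\subseteq V$, we have $s(X)\ge s(X-X')+m(X\cap X')$. In
particular, validity needs to be checked only on one-sided sets and on
proper symmetric sets.
\end{lemma}

\begin{proof}
Put $A:=X-X'$ and $Z:=X\cap X'$. An arc entering $A$ either enters $X$ or
comes from $Z$. In the latter case its mate goes from $A'$ to $Z$, and so
enters $X$. The arcs entering $X$ obtained in these two ways have heads in
$A$ and in $Z$, respectively, and are therefore all different. Thus
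$\rho(X)\ge\rho(A)$, which gives the inequality. Finally, $A$ is one-sided
unless $X$ is symmetric.
\end{proof}

The next lemma is an adaptation of an argument in~\cite{Fr}.

\begin{lemma}\label{lm:min}
An inclusion-wise minimal valid placement has at most $\gamma_k(G)$ tokens.
\end{lemma}

\begin{proof}
By minimality, each token lies in a tight set. If $X\cup Y=V$ for some
tight sets $X,Y$, then $X^*$ and $Y^*$ are disjoint proper sets, and
by~(\ref{eq:rho}),
$$
m(V)\le m(X)+m(Y)=(k-\rho(X^*))+(k-\rho(Y^*))\le\gamma_k(G).
$$
Otherwise the union of any two intersecting tight sets is tight, by
submodularity. Then the maximal tight sets $X_i$ are pairwise disjoint, and
$m(V)=\sum_i(k-\rho(X_i))\le\gamma_k(G)$.
\end{proof}

To {\em split off} two tokens $a,b$ of a valid placement is to remove them
and add the link $ab$. This lowers $s(X)$ by one if $a,b'\in X$, and by a
further unit if $a',b\in X$. The pair is {\em admissible} if the new
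placement is valid in the new graph.

We say that a one-sided set $A$ {\em opposes} $a$ and $b$ if one of them
lies in $A$ and the other in $A'$. A proper symmetric set $Z$ is
{\em dangerous} if $s(Z)\le1$ and $m(Z)\ge2$. By Lemma~\ref{lm:part}, a pair
is admissible if and only if no tight one-sided set opposes it and no
dangerous set contains it. These two kinds of obstacles interact in a very
limited way.

\begin{lemma}\label{lm:uncross}
Let $A,B$ be tight one-sided sets and $Z$ a dangerous set of a valid
placement.
\begin{itemize}
\item[{\rm (a)}] If $Z$ meets $A\cup A'$, then $A\cup A'\subseteq Z$.
\item[{\rm (b)}] If $A\not\subseteq B'$ and $B\not\subseteq A'$, then
$(A\cap B')\cup(A'\cap B)$ contains no token. This applies, in particular,
when $A\cap B\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $Z$ is symmetric, $A\cap Z\ne\emptyset$. Suppose that
$A-Z\ne\emptyset$. Lemma~\ref{lm:part} gives
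$s(A\cup Z)\ge s(A-Z)+m(Z)\ge2$. As $s(A\cap Z)\ge0$ and
$s(A)+s(Z)\le1$, this contradicts submodularity.

(b) We have $A\cap B^*=A-B'$ and $A\cup B^*=(B-A')^*$.
Applying~(\ref{eq:rho}) to $A$ and $B^*$, we get
$\rho(A)+\rho(B)\ge\rho(A-B')+\rho(B-A')$. Hence
$$
0=s(A)+s(B)\ge s(A-B')+s(B-A')+m(A\cap B')+m(A'\cap B).
$$
Both $A-B'$ and $B-A'$ are proper, so all terms on the right are
nonnegative and must vanish.
\end{proof}

We need the following splitting theorem of Lov\'asz \cite[Problem
6.53]{Lo}; see also~\cite{Fr}. {\sl Let $k\ge2$, and consider an undirected
multigraph on $U\cup\{z\}$ in which $z$ has positive even degree and every
nonempty proper subset of $U$ is left by at least $k$ edges. Then some two
edges $zu,zv$ can be replaced by an edge $uv$ so that this cut condition is
preserved.}

\begin{lemma}\label{lm:split}
A valid placement with an even number $m(V)\ge4$ of tokens has an
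admissible pair.
\end{lemma}

\begin{proof}
Add to the underlying graph a vertex $z$ and, for each token, an edge from
$z$ to the corresponding vertex. For a symmetric set $Z$, the degree of the
corresponding vertex set is $\rho(Z)+m(Z)$. So Lov\'asz's theorem gives two
tokens $a,b$ that lie in no common dangerous set. We are done unless some
tight one-sided set opposes them. Choose such a set $A$ with $m(A\cup A')$
maximum, and assume without loss of generality that $a,b'\in A$. By
Lemma~\ref{lm:uncross}(a), no dangerous set meets $A\cup A'$.

First suppose that some token $e$ lies outside $A\cup A'$. We claim that
the pair $a,e$ is admissible. Otherwise a tight one-sided set $B$ opposes
it, and there are two possibilities.

(i) $a',e\in B$. Then the token $a$ lies in $A\cap B'$, and
$B\not\subseteq A'$ because of $e$. By Lemma~\ref{lm:uncross}(b),
$A\subseteq B'$. So $B$ opposes $a,b$, and $B\cup B'$ contains $A\cup A'$
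and $e$. This contradicts the choice of $A$.

(ii) $a,e'\in B$. Put $X:=A\cup B$ and $C:=X-X'$. Since $a\in A\cap B$,
submodularity gives $s(X)\le0$. By Lemma~\ref{lm:uncross}(b), the symmetric
set $X\cap X'=(A\cap B')\cup(A'\cap B)$ contains no token. Hence
$a,b'\in C$, and $C\cup C'$ contains $e$ and all tokens of $A\cup A'$. By
Lemma~\ref{lm:part}, $C$ is tight. This again contradicts the choice
of~$A$.

Now suppose that all tokens lie in $A\cup A'$. Then some two of them, $e$
and $g$, lie both in $A$ or both in $A'$. If they are not admissible, then
after possibly exchanging their names there is a tight one-sided set $B$
with $e,g'\in B$. If $e,g\in A$, then $e\in A\cap B$ and $g\in A\cap B'$. If
$e,g\in A'$, then $g'\in A\cap B$ and $e\in A'\cap B$. Both cases contradict
Lemma~\ref{lm:uncross}(b).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{tm:k}.}
Start with $k$ tokens at each node, and remove tokens as long as the
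placement stays valid. If none remain, $G$ is already $k$-arc-connected.
Otherwise add one token, if necessary, to make their number even, say $2h$.
By Lemma~\ref{lm:min}, $h\le\lceil\gamma_k(G)/2\rceil$. By
Lemma~\ref{lm:split}, we can split off $h-1$ admissible pairs in
succession. This leaves a valid placement of two tokens $a,b$.

We finish by adding the links $aa$ and $a'b$, that is, two arcs $(a',a)$
and the arcs $(a,b)$ and $(b',a')$. A one-sided set containing $a$ lacked at
most two entering arcs and receives two. A one-sided set containing $b$ but
not $a$ lacked at most one and receives $(a,b)$. Other one-sided sets lacked
none.

For a proper symmetric set $Z$ we have $\rho(Z)=\rho(V-Z)$, so it lacked at
most $\min\{m(Z),m(V-Z)\}$ arcs. This number is zero unless $Z$ contains
exactly one of $a,b$. In that case it is one, and $Z$ is entered by $(a,b)$
or by $(b',a')$. By Lemma~\ref{lm:part}, applied with no tokens, the
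resulting graph is $k$-arc-connected. We have used $h+1$ links.

The algorithm makes polynomially many validity tests. To perform one, add a
node $z$ and an arc from $z$ to each token. For each ordered pair of
distinct nodes $u,v$, check that a minimum cut from $\{z,u\}$ to $v$ has at
least $k$ arcs.\hfill$\Box$

\medskip\noindent{\bf Remark.}
The extra link may be needed for every $k\ge2$. On the nodes $a,b,w$ and
their mates, take $k$ copies of each of the links $a'b'$, $ww$, $w'w'$, and
$k-1$ copies of each of $aw$, $bw$. Each of the sets $\{a\}$, $\{b\}$,
$\{a,b'\}$, $\{a',b\}$ is entered by $k-1$ arcs. Every other one-sided or
proper symmetric set is entered by at least $k$ arcs. So one token at $a$
and one at $b$ form a valid placement, and $\gamma_k=2$. But the only link
entering both $\{a\}$ and $\{b\}$ is $ab$, and it does not enter $\{a,b'\}$.
Thus $\alpha_k=2$.

\section{An Analog for Matchings}\label{sec:mat}

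A closed walk in a bidirected graph may traverse the same edge in both
directions. In matching theory this is forbidden, and one works with cycles
containing no pair of mate arcs, called regular in~\cite{GK}. The
corresponding form of strong connectivity is classical~\cite{LP}. An edge
of an undirected graph is {\em allowed} if it lies in a perfect matching,
and the graph is {\em elementary} if its allowed edges form a connected
spanning subgraph.

For a bipartite graph with a perfect matching, adding the fewest edges
between the two sides to make it elementary is equivalent to the problem of
Eswaran and Tarjan. B\'erczi, Iwata, Kato and Yamaguchi~\cite{BIKY} solved a
more general bipartite problem in polynomial time. The nonbipartite case
behaves quite differently.

\begin{theorem}\label{tm:elem}
There is a constant $\delta>0$ such that, for a graph with $n$ vertices and
a given perfect matching, it is NP-hard to approximate within a factor of
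$\delta\log n$ the minimum number of new edges that make it elementary.
\end{theorem}

\begin{proof}
Let $S_1,\ldots,S_q$ be nonempty sets with union $\{1,\ldots,p\}$, and let
$\tau$ be the minimum size of a set meeting all of them. It is NP-hard to
approximate $\tau$ within some constant multiple of
$\log(p+q)$~\cite{DS}. We may assume that all $|S_i|\ge2$, since adding a
new private element to a set does not change $\tau$.

Take a perfect matching $M$ with edges $rz$, $x_jy_j$ ($j\le p$) and
$u_iv_i$ ($i\le q$). Add the edges $zx_j$ for all $j$, and the edges
$y_ju_i$ and $y_jv_i$ for all $j\in S_i$. We show that the optimum for this
graph lies between $\tau/2$ and $\tau$, which proves the theorem.

Let $J$ meet all the sets, and add the edges $rx_j$ for $j\in J$. For
$j\in J\cap S_i$ and $h\in S_i-\{j\}$, the cycle
$$
z,\ r,\ x_j,\ y_j,\ u_i,\ v_i,\ y_h,\ x_h,\ z
$$
is $M$-alternating, so its edges are allowed. These cycles all contain $z$
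and together cover every vertex. Hence the new graph is elementary.

Conversely, let a set $N$ of new edges make the graph elementary. Suppose
that, for some $i$, no edge of $N$ meets
$\{u_i,v_i\}\cup\{x_j:j\in S_i\}$. A perfect matching avoiding $u_iv_i$
would match $u_i$ and $v_i$ to $y_j$ and $y_h$ for distinct $j,h\in S_i$.
Then both $x_j$ and $x_h$ would have to be matched to $z$, which is
impossible. So $u_iv_i$ is a component of the subgraph of allowed edges, a
contradiction.

Now assign the element $j$ to each end $x_j$ of an edge of $N$, and an
arbitrary element of $S_i$ to each end $u_i$ or $v_i$. These at most $2|N|$
elements meet all the sets, so $\tau\le2|N|$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AFN} K.~Ando, S.~Fujishige and T.~Nemoto. Decomposition of a
bidirected graph into strongly connected components and its signed poset
structure. {\sl Discrete Appl. Math.} {\bf 68} (1996) 237--248.

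\bibitem{BIKY} K.~B\'erczi, S.~Iwata, J.~Kato and Y.~Yamaguchi. Making
bipartite graphs DM-irreducible. {\sl SIAM J. Discrete Math.} {\bf 32}
(2018) 560--590.

\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel
repetition. In {\sl Proc. 46th ACM Symp. on Theory of Computing}, 2014,
pp.~624--633.

\bibitem{EJ} J.~Edmonds and E.~L. Johnson. Matching: a well-solved class of
integer linear programs. In {\sl Combinatorial Structures and Their
Applications}, Gordon and Breach, New York, 1970, pp.~89--92.

\bibitem{ET} K.~P. Eswaran and R.~E. Tarjan. Augmentation problems.
{\sl SIAM J. Comput.} {\bf 5} (1976) 653--665.

\bibitem{Fr} A.~Frank. Augmenting graphs to meet edge-connectivity
requirements. {\sl SIAM J. Discrete Math.} {\bf 5} (1992) 25--53.

\bibitem{GK} A.~V. Goldberg and A.~V. Karzanov. Maximum skew-symmetric
flows and matchings. {\sl Math. Programming} {\bf 100} (2004) 537--568.

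\bibitem{Lo} L.~Lov\'asz. {\sl Combinatorial Problems and Exercises}.
North-Holland, Amsterdam, 1979.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. {\sl Matching Theory}.
North-Holland, Amsterdam, 1986.

\bibitem{MS} T.~Matsuoka and S.~Sato. Making bidirected graphs strongly
connected. {\sl Algorithmica} {\bf 82} (2020) 787--807.

\bibitem{Tut} W.~T. Tutte. Antisymmetrical digraphs. {\sl Canadian J.
Math.} {\bf 19} (1967) 1101--1117.

\bibitem{WN} T.~Watanabe and A.~Nakamura. Edge-connectivity augmentation
problems. {\sl J. Comput. System Sci.} {\bf 35} (1987) 96--144.

\end{thebibliography}
\end{document}
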